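# A short proof of the Akopyan–Plakhov theorem on hollows of minimal resistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akopyan and Plakhov proved that two parabolic arcs minimize Newton's resistance among planar hollows satisfying the single impact condition. They also proved this for symmetric hollows with a monotone weight, and hence for radial hollows in every dimension. We give a self-contained proof of about one page. An oblique projection of the graph onto the mouth of the hollow gives a linear inequality for the distribution of slopes, and the theorem follows by integrating it. The proof needs neither symmetry of the hollow nor differentiability of the weight.

## 1. The theorem and its background

A particle falling vertically on a mirror of slope $p>0$ is reflected to the left, along a ray that gains height
$$
k(p)=\frac{1-p^2}{2p}
$$
per unit of horizontal distance. The function $k$ is strictly decreasing on $(0,\infty)$, and $k(1)=0$.

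As in [1], a function $u:[-1,1]\to\mathbb R$ is **admissible** if it has the following three properties.

1. $u(\pm1)=0$, and $u<0$ on $(-1,1)$.
2. $u$ is $C^1$ on an open set $U\subset(-1,1)$ of full measure.
3. (*Single impact condition.*) For all $x\in U$ and $y\in[-1,1]$ with $(x-y)\,u'(x)>0$,
$$
u(y)-u(x)\le k(|u'(x)|)\,|x-y|. \tag{1}
$$

Condition (1) says that no reflected ray passes below the graph. It combines the "forward" and "backward" conditions of [1]. An admissible function need not be continuous or bounded. We always take $u'$ on $U$, and write $|A|$ for the Lebesgue measure of a set $A$.

Put
$$
u_0(x)=\frac{(1+|x|)^2}{4}-1 .
$$

**Theorem.** *Let $f:[-1,1]\to[0,\infty)$ be even and non-decreasing on $[0,1]$. Then $u_0$ is admissible, and every admissible $u$ satisfies*
$$
\int_{-1}^1\frac{f(x)}{1+u'(x)^2}\,dx\ \ge\ \int_{-1}^1\frac{f(x)}{1+u_0'(x)^2}\,dx .
$$

### Previous results

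Comte and Lachand-Robert studied Newton's problem under the single impact condition in [2], and posed the problem for hollows over planar domains in [3]. Plakhov [4] showed that over any such domain the infimum of the normalized resistance is $1/2$.

Akopyan and Plakhov [1] settled the one-dimensional and radial problems. Their main result, Theorem 1 of [1], is the theorem above for even $u$ and differentiable $f$. Theirs is the only earlier proof I know of. In the numbering of the arXiv version, it has four stages:

- approximation by functions satisfying a strict single impact condition (Lemma 2);
- approximation by piecewise linear admissible functions (Lemma 3);
- reordering of the edges into a convex graph, using the Hardy–Littlewood inequality and a geometric induction to preserve the single impact condition (Lemma 4);
- deformation of the convex graph into the parabolic one, with a sign analysis of the derivative of the resistance (Lemma 5).

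### What is new

The new contribution is the proof, which dispenses with all four stages and never modifies $u$. It rests on inequality (2) below, which comes directly from (1). The only tools are the fundamental theorem of calculus, for $C^1$ and Lipschitz functions, and Tonelli's theorem. As by-products, the assumptions that $u$ is even and $f$ is differentiable disappear, and we obtain the equality case for constant weight.

The idea of ordering the parts of the graph by slope is already in [1]. Inequality (2) is the counterpart, for an arbitrary admissible function, of the property obtained there by rearrangement: rays reflected from the convex graph clear the opposite rim.

## 2. Proof

The function $u_0$ is even and convex, and clearly has properties 1 and 2. At $x\in(0,1)$ its slope is $p=(1+x)/2$, and
$$
u_0(x)+k(p)(x+1)=(p^2-1)+(1-p^2)=0 .
$$
So the reflected ray follows the chord from $(x,u_0(x))$ to $(-1,0)$, which lies above the graph by convexity. The case $x<0$ is symmetric. Hence $u_0$ is admissible.

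Now let $u$ be any admissible function. Taking $y=-1$ or $y=1$ in (1) gives $k(|u'|)\ge0$ wherever $u'\ne0$. Thus $|u'|\le1$.

### Step 1. The projection inequality

We claim that for $0<s<1$,
$$
\int_{\{|u'|>s\}}\bigl(1-s^2+2s|u'|\bigr)\,dx\ \le\ 4(1-s^2). \tag{2}
$$
Put
$$
E=\{x\in U:\ u'(x)>s\},\qquad P(x)=x+\frac{u(x)}{k(s)} .
$$
Geometrically, $P$ projects the graph onto the horizontal axis, in the direction in which a mirror of slope $s$ reflects the flow.

If $x\in E$ and $-1\le y<x$, then (1) gives $u(y)-u(x)<k(s)(x-y)$, that is, $P(y)<P(x)$. So $P$ is injective on $E$, and
$$
-1=P(-1)<P(x)\le x<1\qquad(x\in E).
$$
The set $E$ is open, and $P$ is $C^1$ and increasing on it. Thus $P$ maps the component intervals of $E$ onto disjoint subintervals of $(-1,1)$. Summing the lengths of these images gives
$$
\int_E\Bigl(1+\frac{2s\,u'}{1-s^2}\Bigr)dx=\int_E P'\,dx\le2 .
$$
Add the same inequality for the admissible function $u(-x)$ and multiply by $1-s^2$. This proves (2).

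### Step 2. A monotone quantity

Fix $a\in[0,1)$, and let $A=\{x: a<|x|<1\}$ and $t=(1+a)/2$. For $0\le s\le 1$ put
$$
m(s)=\bigl|\{x\in A:\ |u'(x)|>s\}\bigr| ,
$$
and define $m_0$ in the same way from $u_0$. Since $|u_0'(x)|=(1+|x|)/2$,
$$
m_0(s)=|A|\quad(s\le t),\qquad m_0(s)=4(1-s)\quad(s\ge t).
$$

The integrand in (2) is positive and equals $(1+s^2)+2s(|u'|-s)$. Also $\int_A(|u'|-s)_+\,dx=\int_s^1m$. Restricting the integral in (2) to $A$ therefore gives
$$
(1+s^2)\,m(s)+2s\int_s^1m\ \le\ 4(1-s^2). \tag{3}
$$
For $s\ge t$, the function $m_0$ satisfies (3) with equality, because
$$
4(1+s^2)(1-s)+4s(1-s)^2=4(1-s^2).
$$

Define
$$
Q(s)=\frac1{1+s^2}\int_s^1(m_0-m).
$$
This function is Lipschitz on $[0,1]$, it vanishes at $1$, and almost everywhere
$$
-(1+s^2)^2\,Q'(s)=(1+s^2)\bigl(m_0(s)-m(s)\bigr)+2s\int_s^1(m_0-m). \tag{4}
$$

On $(t,1)$ the right side of (4) is non-negative, by (3) and the equality for $m_0$. Hence $Q(t)\ge Q(1)=0$, that is, $\int_t^1(m_0-m)\ge0$. On $(0,t)$ we have $m\le|A|=m_0$, so both terms on the right of (4) are non-negative there. Consequently
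$$
Q'\le0\ \text{ a.e.}\qquad\text{and}\qquad Q\ge0\qquad\text{on }[0,1]. \tag{5}
$$

### Step 3. Integration

For $p\ge 0$ we have
$$
\frac1{1+p^2}=1-\int_0^p\frac{2s}{(1+s^2)^2}\,ds .
$$
Apply this with $p=|u'(x)|$ and $p=|u_0'(x)|$, and integrate over $A$. By Tonelli's theorem,
$$
\Delta_A:=\int_A\frac{dx}{1+u'^2}-\int_A\frac{dx}{1+u_0'^2}
=\int_0^1\frac{2s}{(1+s^2)^2}\,(m_0-m)\,ds .
$$
By the definition of $Q$, we have $m_0-m=-(1+s^2)Q'-2sQ$ almost everywhere. Put $\sigma=2s/(1+s^2)$, and note that $s\le\sigma\le1$ on $[0,1]$. Then (5) gives
$$
\Delta_A=\int_0^1\bigl(-\sigma Q'-\sigma^2Q\bigr)\,ds
\ \ge\ \int_0^1\bigl(-sQ'-Q\bigr)\,ds
=-\bigl[\,sQ(s)\,\bigr]_0^1=0 . \tag{6}
$$

Finally, write $f(x)=\int_0^\infty\mathbf 1_{\{f>\lambda\}}(x)\,d\lambda$. Up to finitely many points, each set $\{f>\lambda\}$ is either empty or of the form $\{a<|x|<1\}$. Tonelli's theorem and (6) give
$$
\int_{-1}^1\frac{f\,dx}{1+u'^2}-\int_{-1}^1\frac{f\,dx}{1+u_0'^2}
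=\int_0^\infty\Delta_{\{f>\lambda\}}\,d\lambda\ \ge\ 0 .\qquad\blacksquare
$$

## 3. Consequences

**Planar hollows** (Proposition 1 of [1]). Take $f\equiv\frac12$. The least resistance among all admissible functions is
$$
\frac12\int_{-1}^1\frac{dx}{1+u_0'^2}=2\int_{1/2}^1\frac{dp}{1+p^2}=\frac\pi2-2\arctan\frac12\approx0.6435 .
$$
The reduction to even functions in Lemma 1 of [1] is not needed.

**Radial hollows** (Proposition 2 of [1]). Let $v(z)=u(|z|)$ on the closed unit ball $B\subset\mathbb R^d$, with $u$ even. The gradient $\nabla v(z)$ is parallel to $z$, so each reflected ray stays in a vertical plane through the axis. Hence the single impact condition for $v$ is exactly (1) for $u$. In polar coordinates,
$$
\frac1{|B|}\int_B\frac{dz}{1+|\nabla v|^2}=\int_{-1}^1\frac{\frac d2\,|x|^{d-1}}{1+u'(x)^2}\,dx .
$$
By the theorem, $u_0(|z|)$ minimizes the resistance among admissible radial hollows in every dimension.

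**Equality for constant weight.** Subtracting the two integrals in (6) gives the exact formula
$$
\Delta_A=\int_0^1\Bigl((\sigma-s)(-Q')+(1-\sigma^2)\,Q\Bigr)ds .
$$
Both terms are non-negative by (5), and $\sigma<1$ on $[0,1)$. So $\Delta_A=0$ if and only if $Q\equiv0$, which means $m=m_0$ almost everywhere. Taking $a=0$, we conclude that an admissible $u$ minimizes the unweighted resistance if and only if $|u'(x)|$ is uniformly distributed on $[\frac12,1]$ when $x$ is uniformly distributed on $[-1,1]$.
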